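\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fac}{Fac}

\begin{document}

\title[Lattice points outside the $g$-vector fan]{Lattice points outside the $g$-vector fan arising from $\tau$-rigid modules with small endomorphism algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet's conjecture predicts that every $\tau$-tilting infinite algebra has a lattice point outside its $g$-vector fan. We prove it for all algebras whose $\tau$-rigid modules, or their torsion-free parts with respect to one functorially finite torsion class, have endomorphism algebras of subquadratic dimension along some sequence. We also show that a single $\tau$-rigid brick of dimension above an explicit bound forces such a lattice point. The proof writes the dimension of the endomorphism algebra as a piecewise quadratic function of the $g$-vector. We do not settle the conjecture in general. We show that what remains is exactly the uniformity of our estimate in the torsion class.
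\end{abstract}

\maketitle

\section{Introduction}

Demonet asked whether finiteness in the $\tau$-tilting theory of Adachi, Iyama and Reiten~\cite{AIR} can be detected on lattice points~\cite{Dem}. The affirmative answer is now called Demonet's conjecture. It is closely related to the brick versions of the second Brauer--Thrall conjecture; see~\cite{Pf}.

Let $A$ be a basic algebra of finite dimension $d$ over an algebraically closed field, with $n$ simple modules. The $g$-vectors of the two-term silting complexes of $A$ span a fan in $\R^n$, whose support we denote by $\mathcal F(A)$. The algebra is called $\tau$-tilting finite if this fan is finite, and it is known that
\begin{equation}
A \text{ is $\tau$-tilting finite} \iff \mathcal F(A)=\R^n
\end{equation}
by~\cite{DIJ,As}. The conjecture is the stronger implication
\begin{equation}\label{eq:conj}
\Z^n\subset \mathcal F(A) \Longrightarrow A \text{ is $\tau$-tilting finite}.
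\end{equation}
An infinite fan always misses some ray. This ray, however, is obtained by compactness, and the difficulty is to find a rational one.

The conjecture has been verified for particular classes, such as biserial algebras~\cite{MP1}. The work closest to ours is that of Mousavand and Paquette~\cite{MP2}. They consider infinite families of $\tau$-rigid modules whose endomorphism algebras have bounded dimension (the $\tau$-convergence property), construct limits of their $g$-vectors, and obtain in certain cases a lattice point outside the fan.

In this paper we treat arbitrary algebras, and we weaken boundedness to subquadratic growth. We prove that if $\Z^n\subset\mathcal F(A)$, then
\begin{equation}\label{eq:intro}
(\dim M)^2\le 2\,(8nd^2)^n\,\dim\End_A(M)
\end{equation}
for every $\tau$-rigid module $M$. More generally, for each two-term silting complex $U$ we prove an inequality of the same shape for the torsion-free parts of $\tau$-rigid modules, with a constant depending on $U$. Every algebra violating one of these inequalities therefore satisfies the conjecture.

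This falls short of a proof of~\eqref{eq:conj}. We show that $A$ is $\tau$-tilting finite if and only if the constant can be chosen independently of $U$, but we cannot deduce this uniformity from $\Z^n\subset\mathcal F(A)$.

In section~\ref{sec:2}, we review presentations and the $g$-vector fan. In section~\ref{sec:3}, we express the dimensions of the endomorphism algebras by a function with finitely many quadratic pieces, although the fan may have infinitely many cones. Here we use the formula for homomorphism spaces as tropical polynomials, which is found in the work of Fei~\cite{Fei}.

In section~\ref{sec:4}, we produce lattice points from the fact that the minimum of a rational quadratic function on a rational polyhedron is attained at a rational point. This fact is known in quadratic programming~\cite{Va}, and the same reasoning underlies Drozd's finiteness theorem for the positive roots of weakly positive forms; see~\cite{Ri}. Section~\ref{sec:5} lists classes of algebras for which the conjecture follows.

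\section{Presentations and the $g$-vector fan}\label{sec:2}

We first fix notation and recall the facts that we need from~\cite{AIR,DF}. All modules are finite dimensional, and $D$ is the duality over the base field.

\subsection{Presentations}

Let $P_1,\dots,P_n$ be the indecomposable projective modules, $\nu$ the Nakayama functor, and $I_i:=\nu P_i$. We identify the Grothendieck group of projective modules with $\Z^n$ by the basis $[P_i]$. For a module $N$ and $g\in\R^n$, set
\[
\udim N:=(\dim\Hom(P_i,N))_{i},\qquad
\langle g,N\rangle:=\sum_i g_i\dim\Hom(P_i,N).
\]
Since $A$ is basic, $\dim N=\langle\mathbf 1,N\rangle$ with $\mathbf 1:=(1,\dots,1)$.

\begin{dfn}[\cite{DF}]
A \textbf{presentation} is a morphism $f:P^{-1}\to P^0$ of projective modules. Its \textbf{$g$-vector} is $g(f):=[P^0]-[P^{-1}]$. The space $E(f,N)$ is defined by the exact sequence
\[
0\to\Hom(\Cok f,N)\to\Hom(P^0,N)\to\Hom(P^{-1},N)\to E(f,N)\to0 .
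\]
We call $f$ \textbf{rigid} if $E(f,\Cok f)=0$.
\end{dfn}

Counting dimensions gives
\begin{equation}\label{eq:euler}
\dim\Hom(\Cok f,N)-\dim E(f,N)=\langle g(f),N\rangle .
\end{equation}
The natural isomorphism $D\Hom(P,N)\cong\Hom(N,\nu P)$ gives
\begin{equation}\label{eq:dual}
DE(f,N)\cong\Hom(N,\Ker\nu f).
\end{equation}
Put $M:=\Cok f$. By the snake lemma, an exact sequence $0\to N'\to N\to N''\to0$ induces an exact sequence
\begin{multline}\label{eq:six}
0\to\Hom(M,N')\to\Hom(M,N)\to\Hom(M,N'')\\
\to E(f,N')\to E(f,N)\to E(f,N'')\to0 .
\end{multline}
Let $\Fac M$ be the class of quotients of finite direct sums of copies of $M$. It follows from~\eqref{eq:six} that
\begin{equation}\label{eq:fac}
E(f,N)=0\quad\text{if $f$ is rigid and $N\in\Fac M$}.
\end{equation}

\subsection{The fan}

We regard presentations as two-term complexes in the homotopy category of projective modules. There $\Hom(f,f'[1])\cong E(f,\Cok f')$, so rigid presentations are the two-term presilting complexes. A rigid presentation is called \textbf{silting} if it is the direct sum of $n$ pairwise non-isomorphic indecomposable objects.

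\begin{thm}[{\cite[Sections 2, 3, 5]{AIR}}]\label{thm:AIR}
The following statements hold.
\begin{enumerate}
\item The cokernels of rigid presentations are exactly the $\tau$-rigid modules. The minimal presentation of a $\tau$-rigid module is rigid.
\item A rigid presentation has at most $n$ non-isomorphic indecomposable summands, and is determined up to homotopy equivalence by its $g$-vector.
\item If $f_1\oplus\dots\oplus f_n$ is silting, then $g(f_1),\dots,g(f_n)$ is a basis of $\Z^n$. Moreover, $f_1\oplus\dots\oplus f_{n-1}$ is a summand of exactly two silting presentations.
\item The map $U\mapsto\Fac(\Cok U)$ is a bijection from silting presentations to functorially finite torsion classes.
\end{enumerate}
\end{thm}

The set $\mathcal F(A)$ is the union of the cones $\sum_j\R_{\ge0}\,g(f_j)$ over all silting presentations. By part (3), each lattice point of $\mathcal F(A)$ is the $g$-vector of a rigid presentation.

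\begin{dfn}
The algebra $A$ is called \textbf{$E$-finite} if $\Z^n\subset\mathcal F(A)$.
\end{dfn}

Every rigid presentation can be completed to a silting one~\cite{AIR}. Thus $A$ is $E$-finite exactly when every element of $\Z^n$ is the $g$-vector of a rigid presentation.

\section{A piecewise quadratic formula for endomorphism algebras}\label{sec:3}

We begin with the tropical formula for homomorphism spaces. It is known~\cite{Fei}, and we include the short proof.

\begin{lem}\label{lem:trop}
Let $f$ be rigid, $g=g(f)$ and $M=\Cok f$. For every module $N$,
\[
\dim\Hom(M,N)=\max_{L\subset N}\langle g,L\rangle ,
\]
where $L$ runs over the submodules of $N$.
\end{lem}

\begin{proof}
By~\eqref{eq:euler}, every submodule $L$ satisfies
\[
\langle g,L\rangle\le\dim\Hom(M,L)\le\dim\Hom(M,N).
\]
Let $L$ be the sum of the images of all morphisms $M\to N$. Then the second inequality is an equality. So is the first, by~\eqref{eq:fac}.
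\end{proof}

Fix a silting presentation $U=f_1\oplus\dots\oplus f_n$, and set
\[
u_j:=g(f_j),\qquad J_j:=\Ker\nu f_j .
\]
Define linear forms $x_1,\dots,x_n$ on $\R^n$ by $g=-\sum_j x_j(g)\,u_j$. They have integer coefficients by Theorem~\ref{thm:AIR}(3).

For a module $M$, let $tM$ be the sum of the images of all morphisms $\Cok U\to M$. We write
\[
M_U:=M/tM .
\]
This is the torsion-free part of $M$ for the torsion class $\Fac(\Cok U)$.

\begin{lem}\label{lem:free}
For every module $M$ we have $\Hom(\Cok U,M_U)=0$, and
\begin{equation}\label{eq:dimfree}
-\langle u_j,M_U\rangle=\dim E(f_j,M)=\dim\Hom(M,J_j)\qquad(1\le j\le n).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:fac}, $E(U,tM)=0$. By the definition of $tM$, the map
\[
\Hom(\Cok U,tM)\to\Hom(\Cok U,M)
\]
is bijective. Apply~\eqref{eq:six} to $0\to tM\to M\to M_U\to0$. We obtain $\Hom(\Cok U,M_U)=0$ and $E(f_j,M)\cong E(f_j,M_U)$. The first equality in~\eqref{eq:dimfree} now follows from~\eqref{eq:euler}, and the second from~\eqref{eq:dual}.
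\end{proof}

\begin{dfn}
For $g\in\R^n$, set
\begin{equation}
h_j(g):=\max_{L\subset J_j}\langle g,L\rangle,\qquad
h(g):=\sum_{j}h_j(g),\qquad
\Phi_U(g):=\sum_{j}x_j(g)\,h_j(g).
\end{equation}
\end{dfn}

The submodules of $J_j$ have only finitely many dimension vectors. Hence $h_j$ is a nonnegative function with finitely many linear pieces, and $\Phi_U$ has finitely many quadratic pieces. They are positively homogeneous of degrees $1$ and $2$ respectively.

\begin{thm}\label{thm:formula}
Let $f$ be rigid, $g=g(f)$ and $M=\Cok f$. Then
\begin{equation}\label{eq:formula}
\dim\End(M_U)=\Phi_U(g),\qquad
\dim M_U=\sum_j x_j(\mathbf 1)\,h_j(g).
\end{equation}
Moreover, $M_U\ne0$ if and only if $h(g)>0$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:trop} and~\ref{lem:free} give $-\langle u_j,M_U\rangle=h_j(g)$. Since the $u_j$ form a basis, this proves the last assertion. It also gives
\[
\langle y,M_U\rangle=\sum_jx_j(y)\,h_j(g)\qquad(y\in\R^n).
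\]
Taking $y=\mathbf 1$, we obtain the formula for $\dim M_U$.

Now take $y=g$. Since $M_U\in\Fac M$, equations~\eqref{eq:euler} and~\eqref{eq:fac} show that
\[
\Phi_U(g)=\langle g,M_U\rangle=\dim\Hom(M,M_U).
\]
Every morphism $M\to M_U$ vanishes on $tM$, because $\Hom(\Cok U,M_U)=0$. Therefore $\Hom(M,M_U)\cong\End(M_U)$.
\end{proof}

\begin{example}\label{ex:basic}
Let $U=A[1]$, so that $f_j$ is $P_j\to0$. Then
\[
M_U=M,\qquad J_j=I_j,\qquad x_j(g)=g_j .
\]
For a rigid presentation with $g$-vector $g$ and cokernel $M$, we have $\dim M=h(g)$.

For the quiver with $m$ arrows from $1$ to $2$, one finds
\[
h_1(g)=\max(0,g_1),\qquad h_2(g)=\max(0,\,g_2+m\,h_1(g)).
\]
On the cone $g_1\ge0$, $g_2\ge-mg_1$, this gives $\Phi_U(g)=g_1^2+mg_1g_2+g_2^2$. For $m\ge2$, the point $g=(1,-1)$ has $h(g)>0$ and $\Phi_U(g)\le0$. By Theorem~\ref{thm:formula}, it lies outside the fan.
\end{example}

\section{Construction of lattice points outside the fan}\label{sec:4}

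As in the example, any lattice point $g$ with $h(g)>0$ and $\Phi_U(g)\le0$ lies outside $\mathcal F(A)$. We now show that such a point exists as soon as $\Phi_U/h^2$ takes a sufficiently small value.

\subsection{Minima of rational quadratic forms}

We use the theorem of Frank and Wolfe~\cite{FW}: a real quadratic function that is bounded below on a nonempty polyhedron attains its infimum there.

\begin{lem}\label{lem:qp}
Let $S$ be a symmetric integer $n\times n$ matrix, and let $a_0,\dots,a_s\in\Z^n$ be row vectors. Suppose that all their entries have absolute value at most $H$, where $H\ge1$. Set
\[
q(y):=\tfrac12\,{}^t\!ySy,\qquad
\Delta:=\{\,y\in\R^n\mid a_0y=1,\ a_ry\ge0\ (1\le r\le s)\,\}.
\]
If $q$ is positive at every rational point of $\Delta$, then
\[
q(y)\ge\frac1{2\,(2nH^2)^n}\qquad(y\in\Delta).
\]
\end{lem}

\begin{proof}
We may assume $\Delta\neq\emptyset$. Rational points are dense in $\Delta$, so $q\ge0$ on $\Delta$. Hence $q$ attains its minimum at some $z\in\Delta$.

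Among the vectors $a_r$ with $r\ge1$ and $a_rz=0$, choose a basis of their span. This span does not contain $a_0$, since $a_0z=1$. Let $C$ be the matrix whose first row is $a_0$ and whose other rows are the chosen vectors. It has at most $n$ rows. Put $e:={}^t(1,0,\dots,0)$.

A neighbourhood of $z$ in the affine space $\{y\mid Cy=e\}$ is contained in $\Delta$. Thus $z$ is a critical point of $q$ on this affine space, and $Sz={}^tC\mu$ for some vector $\mu$. In other words, $(z,\mu)$ solves the linear system
\begin{equation}\label{eq:kkt}
Sy-{}^tC\lambda=0,\qquad Cy=e .
\end{equation}
Let $\lambda_0,\mu_0$ denote the first coordinates of $\lambda,\mu$. For any solution $(y,\lambda)$, the symmetry of $S$ gives
\begin{equation}\label{eq:const}
2q(y)=\lambda_0={}^t\!zSy={}^t\!ySz=\mu_0=2q(z).
\end{equation}

The system~\eqref{eq:kkt} has integer coefficients, so its rational solutions are dense in its real solutions. A rational solution close to $(z,\mu)$ has $y\in\Delta$. The hypothesis and~\eqref{eq:const} now give $\mu_0>0$.

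By Cramer's rule, \eqref{eq:kkt} also has a solution whose coordinates lie in $\Gamma^{-1}\Z$, where $\Gamma$ is a nonzero minor of the coefficient matrix. By~\eqref{eq:const}, $\mu_0\ge1/|\Gamma|$. This minor has size at most $2n$ and entries bounded by $H$. Hadamard's inequality gives $|\Gamma|\le(2nH^2)^n$.
\end{proof}

\subsection{The quadratic estimate}

\begin{dfn}
For a silting presentation $U$, set
\[
\varepsilon_U(A):=\inf\left\{\,\frac{\dim\End(M_U)}{(\dim M_U)^2}\ \middle|\ M\text{ is $\tau$-rigid},\ M_U\ne0\,\right\},
\]
with $\inf\emptyset=+\infty$.
\end{dfn}

\begin{thm}\label{thm:estimate}
If $A$ is $E$-finite, then $\varepsilon_U(A)>0$ for every silting presentation $U$. Moreover,
\[
\varepsilon_{A[1]}(A)\ge\frac1{2\,(8nd^2)^n}.
\]
\end{thm}

\begin{proof}
For a tuple $\mathbf L=(L_1,\dots,L_n)$ of submodules $L_j\subset J_j$, let $\Delta_{\mathbf L}$ be the set of $y\in\R^n$ satisfying
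\[
\sum_j\langle y,L_j\rangle=1,\qquad
\langle y,L_j\rangle\ge\langle y,L\rangle\quad(1\le j\le n,\ L\subset J_j).
\]
There are finitely many such polyhedra, and their union is $\{y\mid h(y)=1\}$. On $\Delta_{\mathbf L}$ we have
\[
\Phi_U(y)=\sum_jx_j(y)\langle y,L_j\rangle=\tfrac12\,{}^t\!yS_{\mathbf L}y
\]
for a symmetric integer matrix $S_{\mathbf L}$. This matrix depends only on the dimension vectors of the $L_j$.

Let $y\in\Delta_{\mathbf L}$ be rational, and choose a positive integer $N$ with $g:=Ny\in\Z^n$. By $E$-finiteness, $g$ is the $g$-vector of a rigid presentation. Let $M$ be its cokernel. Since $h(g)=N>0$, Theorem~\ref{thm:formula} gives $M_U\ne0$ and
\[
N^2\,\Phi_U(y)=\dim\End(M_U)>0 .
\]
Thus Lemma~\ref{lem:qp} applies to every $\Delta_{\mathbf L}$. Let $H\ge1$ bound the coefficients for all $\mathbf L$. By homogeneity,
\begin{equation}\label{eq:bound}
\Phi_U(g)\ge\frac{h(g)^2}{2\,(2nH^2)^n}\qquad(g\in\R^n,\ h(g)>0).
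\end{equation}

Now let $M$ be any $\tau$-rigid module with $M_U\ne0$, and let $g$ be the $g$-vector of its minimal presentation. By~\eqref{eq:formula}, we have $\dim\End(M_U)=\Phi_U(g)$ and $\dim M_U\le c\,h(g)$, where $c:=\max_j|x_j(\mathbf 1)|$. Hence~\eqref{eq:bound} proves $\varepsilon_U(A)>0$.

Finally, let $U=A[1]$. By Example~\ref{ex:basic}, $c=1$ and $J_j=I_j$. Since $\sum_j\dim I_j=d$, the linear forms defining $\Delta_{\mathbf L}$ have coefficients of absolute value at most $d$. The entries of $S_{\mathbf L}$ are $(\udim L_i)_j+(\udim L_j)_i\le2d$. We may therefore take $H=2d$.
\end{proof}

\subsection{The remaining uniformity}

The following proposition identifies the gap between Theorem~\ref{thm:estimate} and the full conjecture.

\begin{prop}\label{prop:uniform}
The algebra $A$ is $\tau$-tilting finite if and only if $\inf_U\varepsilon_U(A)>0$.
\end{prop}

\begin{proof}
If $A$ is $\tau$-tilting finite, then $\mathcal F(A)=\R^n$ by~\cite{DIJ}. Theorem~\ref{thm:estimate} applies to each of the finitely many $U$.

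Conversely, suppose that $\varepsilon_U(A)\ge\varepsilon>0$ for all $U$. By Theorem~\ref{thm:AIR}(3), each facet of a maximal cone belongs to two silting presentations $V\oplus f$ and $V\oplus f'$. By Theorem~\ref{thm:AIR}(2), $V\oplus f\oplus f'$ is not rigid. After exchanging $f$ and $f'$ if necessary, we may assume that
\[
m:=\dim E(f,\Cok f')>0 .
\]
Take $U:=V\oplus f$ with $f_n=f$, and let $M:=\Cok f'$. By~\eqref{eq:dimfree},
\[
\langle u_j,M_U\rangle=0\quad(j<n),\qquad\langle u_n,M_U\rangle=-m .
\]
Since the $u_j$ form a basis of $\Z^n$, the vector $\gamma:=m^{-1}\udim M_U$ has nonnegative integer entries. It is a nonzero normal vector of the facet.

The vectors $u_1,\dots,u_{n-1},g(f')$ also form a basis of $\Z^n$, so $x_n(g(f'))=\pm1$. Theorem~\ref{thm:formula} gives $\dim\End(M_U)=x_n(g(f'))\,m$, which must equal $m$. Therefore
\[
m\ge\varepsilon\,m^2\Bigl(\sum_i\gamma_i\Bigr)^2,
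\qquad\text{and so}\qquad
\sum_i\gamma_i\le\varepsilon^{-1/2}.
\]
All facets thus lie in finitely many hyperplanes. Each maximal cone is an intersection of half-spaces bounded by these hyperplanes, so there are finitely many maximal cones. By Theorem~\ref{thm:AIR}(2) and (3), there are finitely many silting presentations.
\end{proof}

\section{Classes of algebras satisfying Demonet's conjecture}\label{sec:5}

In each case below, we obtain a lattice point outside the fan. No assumption is made on the representation type of $A$, on its global dimension, or on loops and cycles in its quiver.

\subsection{Algebras with a large $\tau$-rigid brick}

Recall that a \textbf{brick} is a module whose endomorphism algebra is the base field.

\begin{cor}\label{cor:brick}
Suppose that a $\tau$-rigid module $M$ over some quotient algebra $A/I$ violates~\eqref{eq:intro}. Then $\Z^n\not\subset\mathcal F(A)$. In particular, this holds if $M$ is a brick with $(\dim M)^2>2(8nd^2)^n$.
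\end{cor}

\begin{proof}
Suppose that $A$ is $E$-finite. We claim that $A/I$ is $E$-finite. Let $f$ be a rigid presentation over $A$ with cokernel $N$, and let $\bar f$ be its reduction modulo $I$. By~\eqref{eq:fac},
\[
E(\bar f,\Cok\bar f)=E(f,N/IN)=0 ,
\]
so $\bar f$ is rigid. Reduction is surjective on the Grothendieck groups of projective modules, and the claim follows.

The algebra $A/I$ has dimension at most $d$ and at most $n$ simple modules. Hence Theorem~\ref{thm:estimate} for $A/I$ gives~\eqref{eq:intro}, a contradiction.
\end{proof}

\textbf{Remark.} Since $\tau$-tilting finite algebras are $E$-finite, this also gives an explicit bound on the dimensions of their $\tau$-rigid bricks.

\subsection{Algebras with bounded endomorphism algebras}

\begin{cor}\label{cor:bounded}
Suppose that for some integer $N$ one of the following holds.
\begin{enumerate}
\item Infinitely many pairwise non-isomorphic $\tau$-rigid modules have endomorphism algebras of dimension at most $N$.
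\item Infinitely many pairwise non-isomorphic two-term presilting complexes have endomorphism algebras of dimension at most $N$ in the homotopy category.
\end{enumerate}
Then $\Z^n\not\subset\mathcal F(A)$.
\end{cor}

\begin{proof}
Suppose that $A$ is $E$-finite. In case (1), the modules have bounded dimension by~\eqref{eq:intro}. Their minimal presentations then have only finitely many $g$-vectors. This contradicts Theorem~\ref{thm:AIR}(2).

In case (2), each complex $f$ is homotopy equivalent to the direct sum of the minimal presentation of $\Cok f$ and a complex $P\to0$. The bound on $\End(f)$ leaves finitely many choices for $P$, so infinitely many cokernels occur. Since $\End(\Cok f)$ is a quotient of $\End(f)$, we are in case (1).
\end{proof}

Case (1) covers every algebra with the $\tau$-convergence property of~\cite{MP2}.

\subsection{$2$-Calabi--Yau tilted algebras}

Let $\mathcal C$ be a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category with a basic cluster-tilting object $T$, and let $A:=\End_{\mathcal C}(T)^{\mathrm{op}}$. The functor $\Hom_{\mathcal C}(T,-)$ is full. It induces a bijection from the indecomposable rigid objects that are not summands of $T[1]$ to the indecomposable $\tau$-rigid $A$-modules~\cite[Section 4]{AIR}.

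\begin{cor}\label{cor:CY}
Suppose that some indecomposable rigid object has an infinite orbit under the triangle autoequivalences of $\mathcal C$. Then $\Z^n\not\subset\mathcal F(A)$. In particular, this holds if some indecomposable rigid object is not periodic under the shift.
\end{cor}

\begin{proof}
The objects in the orbit are rigid and have endomorphism algebras of the same dimension. At most $n$ of them are summands of $T[1]$. The others give a family as in Corollary~\ref{cor:bounded}(1).
\end{proof}

Combining Theorem~\ref{thm:estimate}, Proposition~\ref{prop:uniform} and the corollaries, we obtain the following.

\begin{mainthm}
Let $A$ be a basic finite dimensional algebra over an algebraically closed field.
\begin{enumerate}
\item If $\varepsilon_U(A)=0$ for some two-term silting complex $U$, then there is a lattice point outside the $g$-vector fan of $A$. The same conclusion holds under the hypothesis of any one of Corollaries~\ref{cor:brick}, \ref{cor:bounded} and~\ref{cor:CY}. Demonet's conjecture holds for all these algebras.
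\item Any counterexample to Demonet's conjecture satisfies $\varepsilon_U(A)>0$ for every $U$, and $\inf_U\varepsilon_U(A)=0$.
\end{enumerate}
\end{mainthm}

\end{document}
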